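\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Equilibrium Uniqueness in Multiplayer All-Pay Contests\\ with Heterogeneous Prizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete-information all-pay contests in which asymmetric players compete for prizes of different values.
For players with ordered marginal costs, uniqueness of Nash equilibrium has been known only for special prize structures, such as arithmetic, quadratic and geometric sequences, or two prizes.
We prove that the equilibrium is unique for every convex prize sequence and any number of players.
When costs are proportional, we prove uniqueness under a weaker condition: the amounts by which the prizes fall short of the first prize form a log-concave sequence.
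Both results come from a direct comparison of two equilibria, which does not require solving for either.
Finally, we show that uniqueness fails for general prizes, by constructing a contest with four players, distinct linear costs, strictly decreasing prizes and a continuum of equilibria.
\end{abstract}

\section{Introduction}
The all-pay contest is a basic model of competition with sunk effort.
Each of $n$ players chooses a score and pays for it, and prizes are handed out in order of score.
The model is well understood when the players are identical \citep{BK98} and when the prizes are identical \citep{CR98,S09,S10}.
In many applications neither is true.
For example, students of different abilities compete for places of different quality, and athletes of different strengths compete for a purse whose payouts fall steeply at the top and slowly further down.

A designer who compares two prize schedules needs to know whether each schedule determines how the contest is played.
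\citet{X16} proved that it does when marginal costs are ordered and the prizes form a convex quadratic or geometric sequence.
To our knowledge, it has remained open whether this holds for all convex prize sequences, and whether it holds for all prize sequences.
We answer the first question positively and the second negatively.

A related argument appears in the analysis of the multiplayer General Lotto game by \citet{L24}.
They bound each player's winnings by a line that is attained on the player's support.
On a single battlefield they then compare the equations of two players at the same bid, so that all other players cancel.
This orders the strategies and leads to a uniqueness proof, for tied largest budgets, by induction along the ranking of the players.
Proving uniqueness for several prizes meets three obstacles.
\begin{enumerate}
\item With one prize or identical prizes, equilibrium payoffs have a closed form \citep{S09}. No such formula is known for general prizes, so two equilibria might already differ in their payoffs.
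\item The other players no longer cancel, and supports can have gaps \citep{X16}. The indifference conditions form a polynomial system whose set of active players is unknown.
\item Uniqueness is false in general, as we show, so a proof has to use the shape of the prize sequence.
\end{enumerate}
We replace cancellation by monotonicity.
Under convex prizes, the advantage of a stronger player over a weaker one shrinks when the remaining players score higher.
We use this fact to compare two equilibria at two different scores, chosen by sliding one equilibrium until it touches the other.

\subsection{Our Contribution}
Let $v_1\ge\dots\ge v_n$ be the prizes. Our results are as follows.
\begin{itemize}
\item For ordered marginal costs and \emph{any convex} prize sequence, the Nash equilibrium is unique (Theorem~\ref{thm-unique} and Corollary~\ref{cor-cases}).
The same holds for any strictly decreasing prize sequence if the marginal costs are separated by an explicit factor.
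\item For distinct linear or proportional costs, the equilibrium is unique whenever the sequence $v_1-v_r$ is \emph{log-concave} in $r$ (Theorem~\ref{thm-unique}).
This single condition covers convex prizes, identical prizes and any two prizes, which were previously treated, in special cases, by separate constructions.
\item Some restriction is necessary. There is a contest with four players, distinct linear costs and strictly decreasing prizes that has a continuum of equilibria (Theorem~\ref{thm-multiple}).
Four is the least number of players for which this can happen.
\end{itemize}

\subsection{Related Work}
\citet{BKV96} characterized the equilibria of the single-prize all-pay auction and showed that ties between players can produce a continuum of them.
\citet{CR98} solved the case of identical prizes and distinct linear costs.
For identical prizes and general costs, \citet{S09} determined the equilibrium payoffs and \citet{S10} gave an equilibrium construction.
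\citet{BK98} and \citet{FNS20} allowed arbitrary prizes for identical players, and \citet{BG24} did so for ex ante identical players with private costs.

Less is known when both players and prizes are heterogeneous.
\citet{BL06} solved arithmetic prize sequences, and \citet{GS13} extended their analysis to nonlinear costs.
The closest work to ours is \citet{X16}, who constructed the equilibrium and proved its uniqueness for quadratic and geometric sequences.
\citet{X18} obtained closed forms and generic uniqueness for two nonidentical prizes and linear costs.
\citet{C23} studied two prizes with player-specific values, which lies outside our model.
\citet{OS16} approximated the equilibria of contests with many players, which does not decide uniqueness in a given contest.

Sliding one solution until it touches another is a classical device in differential equations \citep{BN91}, and \citet{Le06} used a sliding argument and log-concavity to prove uniqueness in first-price auctions.
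What is new here is the inequality that holds at the point of contact, the two inductions built on it, and the counterexample.

\section{Preliminaries}
There are $n\ge2$ players and prizes $v_1\ge\dots\ge v_n$ with $v_1>v_n$.
Subtracting a constant, we assume $v_n=0$, and we let $m\le n-1$ be the number of positive prizes.
The players simultaneously choose scores $x_i\ge0$.
The player with the $r$-th highest score receives $v_r$, with ties broken uniformly at random, and every player $i$ pays $c_i(x_i)$.
Each $c_i$ is continuous, strictly increasing and unbounded, with $c_i(0)=0$.
Throughout, \emph{marginal costs are ordered}:
\[
c_k-c_j\ \text{is strictly increasing whenever } j<k .
\]
Costs are \emph{proportional} if $c_i=a_ic$ for a common function $c$ and constants $0<a_1<\dots<a_n$.
Linear costs are the case $c(x)=x$.

We measure a prize by its \emph{shortfall} from the first prize. Define
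\[
\sigma_r=v_1-v_{r+1}\quad(0\le r\le n-1),\qquad d_r=\sigma_{r+1}-\sigma_r\quad(0\le r\le n-2).
\]
A player who is beaten by $r$ rivals has shortfall $\sigma_r$, and $\sigma_r=v_1$ exactly when $r\ge m$.
The prizes are \emph{convex} if the gaps $d_r$ are nonincreasing.

A \emph{state} is a vector $z\in[0,1]^n$, and it is \emph{ordered} if $z_1\ge\dots\ge z_n$.
Inequalities between states are coordinatewise.
Given a state $z$, let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with means $z_1,\dots,z_n$, and put
\[
L_i(z)=\E\big[\sigma_{\sum_{h\ne i}\xi_h}\big],\qquad H_{jk}(z)=\E\big[d_{\sum_{h\ne j,k}\xi_h}\big]\ge0\quad(j\neq k).
\]
Thus $L_i(z)$ is the expected shortfall of player $i$ when each rival $h$ beats her with probability $z_h$.
It is nondecreasing in $z$ and does not depend on $z_i$.
With $N=\sum_{h\ne j,k}\xi_h$ we have $L_j=\E[\sigma_N]+z_kH_{jk}$ and $L_k=\E[\sigma_N]+z_jH_{jk}$. Hence $L_j$ is affine in $z_k$ with slope $H_{jk}$, and
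\begin{equation}\label{eq-pair}
L_k(z)-L_j(z)=(z_j-z_k)\,H_{jk}(z).
\end{equation}

A mixed strategy is a c.d.f.\ $F_i$ on $[0,\infty)$, with support $S_i$.
We write $q_i(x)=1-F_i(x)$ and $q=(q_1,\dots,q_n)$.
Left limits are denoted by $q(x^-)$, with $q(0^-)=(1,\dots,1)$.
In a Nash equilibrium $F$, let $u_i$ be the payoff of player $i$. It is nonnegative because the score $0$ is free. Define
\[
y_i(x)=v_1-u_i-c_i(x).
\]
This is the shortfall at which the score $x$ would earn exactly $u_i$.
The first lemma plays the role of the supporting-line lemma of \citet{L24}.

\begin{lemma}\label{lem-br}
In every Nash equilibrium, $L_i(q(x))\ge y_i(x)$ for all $i$ and $x\ge0$, with equality for $x\in S_i$.
If $F_i$ has an atom at $x$, then also $L_i(q(x^-))=y_i(x)$.
\end{lemma}

In particular $c_i(x)\le v_1$ on $S_i$, so the supports are compact.

\section{Existence of Nash Equilibrium}
Existence in contests of this kind is known; see \citet{S09} and \citet{OS23}. We include it for completeness.

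\begin{theorem}\label{thm-exist}
Every contest has a Nash equilibrium.
\end{theorem}

As in \citet{L24}, we take equilibria on finer and finer grids and pass to a limit by Helly's selection theorem.
The limit step is short here because the total prize does not depend on ties, an observation that goes back to \citet{DM86}.
The proof is in Appendix~\ref{app-exist}.

\section{Nash Equilibrium Characterization and Uniqueness}
We first collect properties that hold for all prize sequences, and then compare two equilibria.

\subsection{Characterization of Nash Equilibrium}
Identity \eqref{eq-pair} orders the strategies.
Versions of the following properties appear in \citet{S09}, \citet{X16} and \citet{L24} for their respective models.

\begin{theorem}\label{thm-char}
Let $F$ be a Nash equilibrium and $T=\max S_1$.
\begin{enumerate}
\item The state $q(x)$ is ordered for every $x\ge0$.
\item $y_1(T)=0$ and $y_i(T)\le0$ for all $i$. For $x\ge T$ we have $q(x)=0$. For $x<T$ we have $q(x)\ne0$ and $L_i(q(x))>0$ for all $i$.
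\item $u_{m+1}=0$, and every player $k>m+1$ scores $0$ with probability one.
\item If costs are proportional, then $y_j/a_j\ge y_k/a_k$ everywhere for $j<k$.
\end{enumerate}
\end{theorem}

Now fix a state $z$ and raise the score until $q$ is about to drop below $z$ in some coordinate $j$.
Player $j$ must be using that score, so her inequality in Lemma~\ref{lem-br} is tight there.
The next lemma makes this precise, allowing for atoms.

\begin{lemma}\label{lem-contact}
Let $F$ be a Nash equilibrium and $z\ne0$ an ordered state.
There are a score $x$, a player $j$ and an ordered state $w$ such that
\begin{enumerate}
\item $w\ge z$, $w\ge q(x)$ and $w_j=z_j>0$;
\item $L_j(w)=y_j(x)$, and $L_i(w)\ge y_i(x)$ for all $i$;
\item $q_j(s)<z_j$ for all $s>x$.
\end{enumerate}
\end{lemma}

We call $(x,j,w)$ a \emph{contact} of $F$ with $z$.

\subsection{The Uniqueness of the Nash Equilibrium}
We consider two conditions.
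\begin{itemize}
\item[(A)] There is $\gamma\ge1$ such that $d_{r+1}\le\gamma d_r$ for all $r$, and $c_k-\gamma c_j$ is nondecreasing for all $j<k$.
\item[(B)] Costs are proportional, and $\sigma_r^2\ge\sigma_{r-1}\sigma_{r+1}$ for $1\le r\le n-2$.
\end{itemize}
Condition (A) with $\gamma=1$ says only that the prizes are convex.

\begin{theorem}\label{thm-unique}
If (A) or (B) holds, the contest has exactly one Nash equilibrium.
\end{theorem}

For $j<k$, let $\gamma_{jk}=\gamma$ under (A) and $\gamma_{jk}=a_k/a_j$ under (B). If both conditions hold, fix either one.
In each case $c_k-\gamma_{jk}c_j$ is nondecreasing. Put
\[
D_{jk}=\gamma_{jk}L_j-L_k .
\]
The following inequality replaces the cancellation available with a single prize.

\begin{lemma}\label{lem-mono}
Assume (A) or (B). Let $j<k$, and let $z\le w$ be ordered states with $z_j=w_j$.
Under (B), assume also that $L_k(z)>0$ and $D_{jk}(z)\ge0$. Then
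\[
D_{jk}(w)\ge D_{jk}(z)+\gamma_{jk}(w_k-z_k)H_{jk}(z).
\]
\end{lemma}

Let $F$ and $\tilde F$ be two equilibria. We mark the objects belonging to $\tilde F$ with a tilde, and write
\[
e_i=\tilde u_i-u_i=y_i-\tilde y_i .
\]
Applying Lemma~\ref{lem-mono} at a contact passes a payoff comparison from a stronger player to a weaker one.

\begin{lemma}\label{lem-two}
Assume (A) or (B). Let $\tilde x\in\tilde S_k$ with $\tilde x<\tilde T$, let $z=\tilde q(\tilde x)$, and let $(x,j,w)$ be a contact of $F$ with $z$.
If $e_j\le0$, then $x\le\tilde x$. If in addition $j<k$, then
\[
e_k+\gamma_{jk}(w_k-z_k)H_{jk}(z)\le\gamma_{jk}e_j .
\]
\end{lemma}

We use Lemma~\ref{lem-two} twice. The first use is an induction from the strongest player to the weakest.

\begin{lemma}\label{lem-payoff}
If (A) or (B) holds, all Nash equilibria give the same payoffs.
\end{lemma}

The second use runs in the opposite direction: we take the weakest player whose strategy differs between two equilibria and reach a contradiction.
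This proves Theorem~\ref{thm-unique}. The details are in Appendix~\ref{app-unique}.

\begin{corollary}\label{cor-cases}
The Nash equilibrium is unique in each of the following cases.
\begin{enumerate}
\item The prizes are convex.
\item Costs are proportional and at most two prizes are positive. This includes all contests with proportional costs and $n\le3$.
\item Costs are proportional, $v_1=\dots=v_h$ for some $h$, and $(v_h,\dots,v_n)$ is convex.
\item Costs are proportional, the prizes are strictly decreasing, and $a_{i+1}/a_i\ge\max_r d_{r+1}/d_r$ for all $i<n$.
\end{enumerate}
\end{corollary}

The first case contains the sequences of \citet{X16} and \citet{BL06}, and also, for instance, every power law $v_r=r^{-\alpha}-n^{-\alpha}$ with $\alpha>0$.
The second contains the setting of \citet{X18}, and the third contains that of \citet{CR98}.

\section{Analysis of Nash Equilibrium with General Prizes}
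In this section we show that distinct linear costs alone do not guarantee uniqueness.

\begin{theorem}\label{thm-multiple}
There are contests with four players, prizes $(3+\beta,\,1+\beta,\,\beta,\,0)$ and costs $c_i(x)=a_ix$ with $a_1<a_2<a_3<a_4$ that have a continuum of Nash equilibria.
The parameters can be taken arbitrarily close to $\beta=3$ and $a=(2,2,3,3)$.
\end{theorem}

\paragraph{Example.}
The limiting contest has prizes $(6,4,3,0)$. Its shortfalls $(0,2,3,6)$ are not log-concave.
In one equilibrium, players 1 and 2 score uniformly on $[1,2]$ and players 3 and 4 score uniformly on $[0,1]$.
The two pairs play almost separate contests, although players 3 and 4 would also be willing to score $2$.
After a suitable perturbation, the weak pair can place a little mass near the top score, leave a long gap, and resume together.
A range of such masses leads to the same play at lower scores.

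We verify these equilibria with the following lemma, in which $t$ is the distance from the top score.

\begin{lemma}\label{lem-verify}
Let $n=4$ and $c_i(x)=a_ix$.
Let $p:[0,T]\to[0,1]^4$ be continuous and nondecreasing, with $p(0)=0$ and $p_1(T)=p_2(T)=p_3(T)=1$.
Suppose that each \emph{slack} $g_i(t)=L_i(p(t))-a_it$ is nonnegative and vanishes on the support of the measure $dp_i$, and that $g_4(T)=0$.
Then $F_i(x)=1-p_i(T-x)$, $0\le x\le T$, defines a Nash equilibrium.
\end{lemma}
\begin{proof}
The only possible atom is that of player 4 at $0$.
So the score $T-t$ gives player $i$ at most $v_1-a_iT-g_i(t)$, with equality unless $t=T$ and $i\ne4$.
A score above $T$ gives less than $v_1-a_iT$.
Hence $v_1-a_iT$ bounds the payoff of every score, and $F_i$ attains it.
\end{proof}

The construction that proves Theorem~\ref{thm-multiple} is in Appendix~\ref{app-multiple}.

\section{Conclusion}
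We proved that an all-pay contest with ordered marginal costs has a unique Nash equilibrium for every convex prize sequence, and for every sequence with log-concave shortfalls when costs are proportional.
We also showed that uniqueness can fail for other prizes, already with four players and distinct linear costs.
The conditions are sufficient, and we do not claim that they are necessary for a given contest.
Our counterexample uses specially chosen parameters, and the equilibria we construct share their payoffs.
For arbitrary prizes, it remains open whether payoffs are always unique and whether the equilibrium is unique for generic costs.

\appendix
\section{Proofs for Section 2}
\subsection{Proof of Lemma \ref{lem-br}}
\begin{proof}
Let $\Lambda_i(x)$ be the expected shortfall of player $i$ when she scores $x$.
Winning all ties would give $L_i(q(x))$, and losing all ties would give $L_i(q(x^-))$.
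Whatever the scores are, she comes last among those tied with her with probability at least $1/n$. Therefore
\begin{equation}\label{eq-ties}
L_i(q(x))+\tfrac1n\big[L_i(q(x^-))-L_i(q(x))\big]\le\Lambda_i(x)\le L_i(q(x^-)).
\end{equation}
In equilibrium $\Lambda_i\ge y_i$ everywhere, with equality $F_i$-almost everywhere.
For $\eta>0$ we get $y_i(x+\eta)\le\Lambda_i(x+\eta)\le L_i(q(x))$, and letting $\eta\to0$ gives $y_i(x)\le L_i(q(x))$.

At any $x$ with $\Lambda_i(x)=y_i(x)$, this inequality and \eqref{eq-ties} force $L_i(q(x^-))=L_i(q(x))=y_i(x)$.
This covers every atom of $F_i$.
It also shows that the set $\{x:L_i(q(x))\le y_i(x)\}$ has full $F_i$-measure.
The function $L_i(q(\cdot))$ is nonincreasing and right-continuous, hence lower semicontinuous. So this set is closed and contains $S_i$.
\end{proof}

\section{Proofs for Section 3}\label{app-exist}
\subsection{Proof of Theorem \ref{thm-exist}}
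\begin{proof}
Choose $K$ with $c_1(K)>v_1$.
By Nash's theorem, the game with scores restricted to $\{0,K/\nu,2K/\nu,\dots,K\}$ has an equilibrium $F^\nu$, with payoffs $u_i^\nu\in[0,v_1]$.
Pass to a subsequence along which each $F_i^\nu$ converges weakly to some $F_i$ and each $u_i^\nu$ converges to some $u_i\ge0$.

Suppose $x<K$ is not an atom of any $F_j$, and take grid points $x^\nu\to x$.
Both $q^\nu(x^\nu)$ and its left limit converge to $q(x)$. Since deviating to $x^\nu$ is not profitable,
\[
v_1-L_i(q(x))-c_i(x)\le u_i .
\]
By right-continuity this holds for all $x<K$.
The left side bounds the payoff of the score $x$ against $F_{-i}$, and scores $x\ge K$ have negative payoff.
So no score gives player $i$ more than $u_i$, and her payoff $U_i$ under $F$ is at most $u_i$.
All prizes are always awarded, so
\[
\sum_iU_i=\sum_rv_r-\sum_i\int c_i\,dF_i=\lim_\nu\sum_iu_i^\nu=\sum_iu_i .
\]
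Hence $U_i=u_i$ for every $i$, and $F$ is an equilibrium.
\end{proof}

\section{Proofs for Section 4}\label{app-unique}
\subsection{Proof of Theorem \ref{thm-char}}
\begin{proof}
Write $b_i=\max S_i$, and let $j<k$.
Since $q_k(b_k)=0\le q_j(b_k)$, identity \eqref{eq-pair} and Lemma~\ref{lem-br} give
\begin{equation}\label{eq-top}
y_k(b_k)=L_k(q(b_k))\ge L_j(q(b_k))\ge y_j(b_k).
\end{equation}
The function $y_k-y_j$ is strictly decreasing, so $y_k>y_j$ on $[0,b_k)$.

For (1), suppose $q_j(x)<q_k(x)$. Then $x<b_k$.
Also $q_j(x)<1$, so $s=\max(S_j\cap[0,x])$ exists, and $q_j(s)=q_j(x)<q_k(x)\le q_k(s)$.
By \eqref{eq-pair}, $y_j(s)=L_j(q(s))\ge L_k(q(s))\ge y_k(s)$. This contradicts $s<b_k$.

For (2), part (1) gives $q(x)=0$ for $x\ge T$. Hence $y_i(T)\le L_i(0)=0$, with equality for $i=1$.
For $x<T$ we have $q_1(x)>0$, and \eqref{eq-pair} gives $L_i(q(x))\ge L_1(q(x))\ge y_1(x)>y_1(T)=0$.

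For (3), let $s=\min S_{m+1}$. By (1), $q_i(s^-)=1$ for all $i\le m+1$.
If $F_{m+1}$ has an atom at $s$, then $y_{m+1}(s)=L_{m+1}(q(s^-))=v_1$.
Otherwise $q_i(s)=1$ for all $i\le m+1$, and $y_{m+1}(s)=L_{m+1}(q(s))=v_1$.
In both cases $u_{m+1}+c_{m+1}(s)=0$, so $u_{m+1}=0$.
For $k>m+1$, inequality \eqref{eq-top} with $j=m+1$ now reads $u_k+c_k(b_k)\le c_{m+1}(b_k)$. This forces $b_k=0$.

For (4), we have $q_j(b_j)=q_k(b_j)=0$ by (1).
Hence $y_j(b_j)=L_j(q(b_j))=L_k(q(b_j))\ge y_k(b_j)$, and $y_j(b_j)\ge0$.
So $y_j/a_j\ge y_k/a_k$ at $b_j$. The difference of the two sides is constant, which proves the claim.
\end{proof}

\subsection{Proof of Lemma \ref{lem-contact}}
\begin{proof}
Let $x=\inf\{s\ge0:q_i(s)<z_i\text{ for some }i\}$, which is finite because $q(T)=0$ and $z\ne0$. Then $q(x^-)\ge z$.
Let $w$ be the coordinatewise maximum of $q(x)$ and $z$.
It is ordered, and $q(x)\le w\le q(x^-)$. In particular $L_i(w)\ge L_i(q(x))\ge y_i(x)$ for all $i$.

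Suppose first that $q_j(x)<z_j$ for some $j$.
Then $w_j=z_j>0$, item (3) holds, and $F_j$ has an atom at $x$.
By Lemma~\ref{lem-br}, $L_j(w)\le L_j(q(x^-))=y_j(x)$, so equality holds.

Otherwise $w=q(x)\ge z$.
By the definition of $x$ and the finiteness of the set of players, some $j$ has $q_j(s)<z_j$ for all $s>x$.
Right-continuity gives $q_j(x)=z_j>0$.
So $F_j$ has mass in every interval $(x,s]$, whence $x\in S_j$ and $L_j(w)=y_j(x)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-mono}}
\begin{proof}
Write $D=D_{jk}$. Starting from $z$, first raise coordinate $k$ to $w_k$.
This leaves $L_k$ unchanged and increases $D$ by $\gamma_{jk}(w_k-z_k)H_{jk}(z)$.
Next raise the coordinates $i\notin\{j,k\}$ to $w_i$, one at a time.
During these moves, coordinates $j$ and $k$ stay at $w_j\ge w_k$.
It suffices to show that no such move decreases $D$.
Fix $i$, write $\partial_i$ for the derivative in coordinate $i$, and let $M=\sum_{h\notin\{i,j,k\}}\xi_h$.

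Under (A), we have $\partial_iD=\gamma\,\E[d_{M+\xi_k}]-\E[d_{M+\xi_j}]$.
Couple $\xi_j$ and $\xi_k$ so that $\xi_j\ge\xi_k$, independently of $M$.
Then $d_{M+\xi_j}\le\gamma d_{M+\xi_k}$ surely, so $\partial_iD\ge0$.

Under (B), we use the standard fact that adding a Bernoulli variable preserves log-concavity.
Let $(f_r)$ be nonnegative, nondecreasing and log-concave, and let $\hat f_r=(1-\pi)f_r+\pi f_{r+1}$ with $\pi\in[0,1]$. Then
\begin{align*}
\hat f_r^2-\hat f_{r-1}\hat f_{r+1}={}&(1-\pi)^2(f_r^2-f_{r-1}f_{r+1})+\pi^2(f_{r+1}^2-f_rf_{r+2})\\
&+\pi(1-\pi)(f_rf_{r+1}-f_{r-1}f_{r+2})\ \ge\ 0 .
\end{align*}
The last bracket is nonnegative because either $f_{r-1}=0$, or all four terms are positive and their successive ratios are nonincreasing.
Applying this repeatedly, the numbers $\alpha_r=\E[\sigma_{M+r}]$, $r=0,1,2$, satisfy $\alpha_1^2\ge\alpha_0\alpha_2$.
Now $L_j=\E[\alpha_{\xi_i+\xi_k}]$ and $L_k=\E[\alpha_{\xi_i+\xi_j}]$. Expanding gives
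\[
L_k\,\partial_iL_j-L_j\,\partial_iL_k=(w_j-w_k)(\alpha_1^2-\alpha_0\alpha_2)\ge0 .
\]
So $L_j/L_k$ is nondecreasing along the moves, and $L_k$ is positive and nondecreasing.
In the product $D=L_k\cdot(\gamma_{jk}L_j/L_k-1)$, both factors start nonnegative and never decrease. Hence $D$ never decreases.
\end{proof}

\subsection{Proof of Lemma \ref{lem-two}}
\begin{proof}
By Theorem~\ref{thm-char}, $z$ is ordered and nonzero, so a contact exists. If $e_j\le0$, then
\[
y_j(x)=L_j(w)\ge L_j(z)\ge\tilde y_j(\tilde x)=y_j(\tilde x)-e_j\ge y_j(\tilde x).
\]
Since $y_j$ is strictly decreasing, $x\le\tilde x$.

Now let $j<k$. The function $Y=\gamma_{jk}y_j-y_k$ equals $c_k-\gamma_{jk}c_j$ plus a constant, so it is nondecreasing.
By Lemma~\ref{lem-contact},
\[
D_{jk}(w)\le Y(x)\le Y(\tilde x).
\]
By Lemma~\ref{lem-br} for $\tilde F$, and since $\tilde x\in\tilde S_k$,
\[
D_{jk}(z)\ge\gamma_{jk}\tilde y_j(\tilde x)-\tilde y_k(\tilde x)=Y(\tilde x)-\gamma_{jk}e_j+e_k .
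\]
Under (B), the middle expression is nonnegative by Theorem~\ref{thm-char}(4), and $L_k(z)>0$ by Theorem~\ref{thm-char}(2).
So Lemma~\ref{lem-mono} applies under either condition, and
\[
\gamma_{jk}(w_k-z_k)H_{jk}(z)\le D_{jk}(w)-D_{jk}(z)\le\gamma_{jk}e_j-e_k .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem-payoff}}
\begin{proof}
Label the two equilibria so that $e_1\le0$.
By Theorem~\ref{thm-char}(2), $e_1=c_1(T)-c_1(\tilde T)$. So $T\le\tilde T$, with strict inequality if $e_1<0$.
We show by induction on $k$ that $e_k\le0$, with strict inequality if $e_1<0$.

Let $k\ge2$ and $\tilde x=\max\tilde S_k$.
If $\tilde x=\tilde T$, then $\tilde y_k(\tilde T)=L_k(0)=0$, and so
\[
e_k=y_k(\tilde T)\le y_k(T)\le0 .
\]
The first inequality is strict if $e_1<0$.
If $\tilde x<\tilde T$, take a contact $(x,j,w)$ of $F$ with $z=\tilde q(\tilde x)$.
We have $z_i=0$ for $i\ge k$ and $z_j>0$, so $j<k$.
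The induction hypothesis and Lemma~\ref{lem-two} give $e_k\le\gamma_{jk}e_j$, which completes the induction.

By Theorem~\ref{thm-char}(3), $e_{m+1}=0$. Hence $e_1=0$.
The induction therefore applies with the two equilibria in either order, and all $e_k$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm-unique}}
\begin{proof}
Existence is Theorem~\ref{thm-exist}. Suppose $F\ne\tilde F$ are equilibria.
By Lemma~\ref{lem-payoff}, $y_i=\tilde y_i$ for all $i$, and so $T=\tilde T$.
Let $k$ be the largest index with $F_k\ne\tilde F_k$. By Theorem~\ref{thm-char}(3), $k\le m+1$.
Label the equilibria so that $q_k(s)>\tilde q_k(s)$ for some $s\ge0$.
Since $\tilde q_k(s)<1$, the score $\tilde x=\max(\tilde S_k\cap[0,s])$ exists. With $z=\tilde q(\tilde x)$,
\[
z_k=\tilde q_k(s)<q_k(s)\le q_k(\tilde x).
\]
In particular $q(\tilde x)\ne0$, so $\tilde x<T$.

Take a contact $(x,j,w)$ of $F$ with $z$. Lemma~\ref{lem-two} gives $x\le\tilde x$, so
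\[
w_k\ge q_k(x)\ge q_k(\tilde x)>z_k .
\]
Hence $j\ne k$. Also $j\le m+1$, because $z_j>0$.

We claim that $H_{jk}(z)>0$.
First, $d_r=0$ implies $\sigma_r\in\{0,v_1\}$.
Under (A), this is because all later gaps vanish.
Under (B), if $\sigma_r=\sigma_{r+1}>0$, then log-concavity again makes all later gaps vanish.
Next, in state $z$ the variable $\sum_{h\ne j,k}\xi_h$ takes every value in an integer interval $[r_0,r_1]$ and no others.
Here $r_1\le m-1$, since only players $1,\dots,m+1$ can have $z_h>0$, and two of them are excluded.
If $H_{jk}(z)=0$, then $\sigma_{r_0}=\dots=\sigma_{r_1+1}\in\{0,v_1\}$.
As $r_0<m$, the common value is $0$, and so $L_k(z)=0$.
This contradicts Theorem~\ref{thm-char}(2) and proves the claim.

If $j<k$, Lemma~\ref{lem-two} gives $(w_k-z_k)H_{jk}(z)\le0$, which is false.

If $j>k$, then $F_j=\tilde F_j$, so $q_j(\tilde x)=z_j$.
Lemma~\ref{lem-contact}(3) then gives $\tilde x\le x$, so $x=\tilde x$. Therefore
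\[
y_j(x)=L_j(w)\ge L_j(z)+(w_k-z_k)H_{jk}(z)>L_j(z)\ge\tilde y_j(\tilde x)=y_j(x),
\]
which is again a contradiction.
\end{proof}

\subsection{Proof of Corollary \ref{cor-cases}}
\begin{proof}
Case 1 is (A) with $\gamma=1$. Case 4 is (A) with $\gamma=\min_i a_{i+1}/a_i$.
In Case 2, $\sigma_0=0$ and $\sigma_r=v_1$ for $r\ge2$, so (B) holds.
In Case 3, $\sigma_{r-1}=0$ for $r\le h$, while $\sigma_r\ge(\sigma_{r-1}+\sigma_{r+1})/2\ge\sqrt{\sigma_{r-1}\sigma_{r+1}}$ for $r>h$. So (B) holds.
\end{proof}

\section{Proofs for Section 5}\label{app-multiple}
\subsection{Proof of Theorem \ref{thm-multiple}}
\begin{proof}
Here $\sigma=(0,2,3,3+\beta)$ and $d=(2,1,\beta)$. We regard $L_i$ and $H_{jk}$ as polynomials on $\mathbb R^4$.
We use an auxiliary parameter $\theta$, and call $\beta=3$, $a=(2,2,3,3)$, $\theta=1$ the \emph{base point}.
We will choose parameters near the base point and construct a continuum of paths satisfying Lemma~\ref{lem-verify}.

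\medskip\noindent\emph{Step 1: local equations.}
At $z=(1,1,0,0)$ we have
\begin{equation}\label{eq-base}
L=(2,2,3,3),\qquad H_{12}=2,\qquad H_{34}=\beta,\qquad H_{13}=H_{14}=H_{23}=H_{24}=1 .
\end{equation}
The equations $L_3=a_3t$ and $L_4=a_4t$ are linear in $z_4$ and $z_3$ respectively, with coefficient $H_{34}$.
For $(z_1,z_2)$ near $(1,1)$, denote their solutions by $Z_4(z_1,z_2,t)$ and $Z_3(z_1,z_2,t)$. In particular,
\begin{equation}\label{eq-Z}
Z_3(1,1,t)=\frac{a_4t-3}{\beta},\qquad Z_4(1,1,t)=\frac{a_3t-3}{\beta}.
\end{equation}
For $i=1,2$ put $G_i(z_1,z_2,t)=L_i(z_1,z_2,Z_3,Z_4)-a_it$.

At the base point and $(z_1,z_2,t)=(1,1,1)$, it follows from \eqref{eq-base} that each of $Z_3,Z_4$ has gradient $(-\frac13,-\frac13,1)$. Hence
\[
\partial_{z_1}G_1=\partial_{z_2}G_2=-\tfrac23,\qquad \partial_{z_2}G_1=\partial_{z_1}G_2=\tfrac43 .
\]
Also, $L_1(1,1,s,s)=L_2(1,1,s,s)=2+2s+2s^2$ when $\beta=3$. So at the base point
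\[
G_1(1,1,t)=G_2(1,1,t)=2(t-1)^2 .
\]
By the implicit function theorem, the equations
\[
G_2(\varphi,\theta,t)=0,\qquad G_1(\psi,\theta,t)=0,\qquad G_2(1,\chi,t)=0,\qquad G_1(\Gamma_1,\Gamma_2,t)=G_2(\Gamma_1,\Gamma_2,t)=0
\]
define functions $\varphi,\psi,\chi,\Gamma_1,\Gamma_2$ of $t$ that are smooth in $t$ and in the parameters.
At the base point and $t=1$, all five have value $1$ and derivative $0$, and
\[
\varphi''=-3,\qquad\psi''=\chi''=6,\qquad\Gamma_1''=\Gamma_2''=-6 .
\]
Let $\Gamma_i=Z_i(\Gamma_1,\Gamma_2,t)$ for $i=3,4$.
All four slacks vanish along the curve $\Gamma$, and $\Gamma'(1)=(0,0,1,1)$ at the base point.

Fix a small box around $(1,1,1)$, a compact interval $I$ with $1$ in its interior, and a neighborhood of the base point.
Choose them so that the arguments of $G_1,G_2$ above stay in the box for $t\in I$, and so that all the nonzero derivatives just listed keep their signs and stay bounded away from zero.

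\medskip\noindent\emph{Step 2: choice of parameters.}
For $(\varepsilon,\beta,\zeta)$ near $(0,3,1)$, set
\[
P=(\zeta,\ \zeta-\varepsilon,\ 2\varepsilon,\ \varepsilon),\qquad a_i=L_i(P),\qquad\theta=\zeta-\varepsilon .
\]
Then $\Gamma(1)=P$ and $\varphi(1)=\psi(1)=\zeta$. We impose the two equations
\begin{equation}\label{eq-tune}
\Gamma_2'(1)=0,\qquad\max_{t\in I}\varphi(t)=1 ,
\end{equation}
which hold at $(0,3,1)$. We check that their Jacobian in $(\beta,\zeta)$ is invertible there.

For $\varepsilon=0$ and $\zeta=1$, solving $\sum_{j\ne i}H_{ij}\Gamma_j'(1)=a_i$ with \eqref{eq-base} gives $\Gamma_2'(1)=1-1/(\beta-2)$. Its derivative at $\beta=3$ is $1$.
The maximum of $\varphi$ is attained at a nondegenerate interior critical point, so it is smooth in the parameters.
By the envelope theorem, its gradient in $(\beta,\zeta)$ at $(0,3,1)$ is that of $\varphi(1)=\zeta$, namely $(0,1)$.
The Jacobian is thus triangular with unit diagonal.
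So for every small $\varepsilon>0$ there is a solution $(\beta,\zeta)$ of \eqref{eq-tune}, and it tends to $(3,1)$ as $\varepsilon\to0$. We use this solution from now on.

Since $\zeta=\varphi(1)\le1$, the point $P$ is a state with strictly decreasing coordinates, and $\theta<1$.
All gaps are positive, so \eqref{eq-pair} gives $a_1<a_2<a_3<a_4$.

Along $\Gamma$, identity \eqref{eq-pair} reads $(\Gamma_1-\Gamma_2)H_{12}(\Gamma)=(a_2-a_1)t$. Differentiating at $t=1$ gives
\[
\Gamma_1'(1)\,H_{12}(P)=a_2-a_1-\varepsilon\,\frac{d}{dt}H_{12}(\Gamma(t))\Big|_{t=1}.
\]
The last derivative tends to $2(d_1-d_0)=-2$ as $\varepsilon\to0$. Hence $\Gamma_1'(1)>0$.
Because $\Gamma_2'(1)=0$, differentiating the defining equations shows that $\varphi'(1)=\psi'(1)=\Gamma_1'(1)>0$.
As $\varphi$ is concave and $\psi$ is convex, we conclude that $\varphi\le\psi$ on $I$, that $\psi$ increases for $t\ge1$, and that $\varphi$ attains its maximum $1$ at some $t_2>1$.

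At $(1,\theta,t_2)$ we therefore have $G_2=0$ and $\partial_tG_2=0$. So $\chi(t_2)=\theta$ and $\chi'(t_2)=0$.
Since $\chi''$ is bounded below by a positive constant and $\theta\to1$, the function $\chi$ increases after $t_2$ and reaches $1$ at some $t_3\in I$.
Both $t_2$ and $t_3$ tend to $1$ as $\varepsilon\to0$.

\medskip\noindent\emph{Step 3: the path for $t\ge1$.}
Let $T=(3+\beta)/a_4$, which is close to $2$. Define
\[
(p_1,p_2)=\begin{cases}(\min\{\psi,1\},\ \theta)&\text{on }[1,t_2],\\ (1,\ \chi)&\text{on }[t_2,t_3],\\ (1,\ 1)&\text{on }[t_3,T],\end{cases}
\]
and let $p_i=Z_i(p_1,p_2,t)$ for $i=3,4$.
This path starts at $P$, and it is continuous because $\psi(t_2)\ge\varphi(t_2)=1$.

The coordinates $p_1,p_2$ are nondecreasing.
On $[1,t_3]$ their one-sided derivatives tend uniformly to $0$ as $\varepsilon\to0$, while $\partial_tZ_i\to1$. So $p_3,p_4$ increase there.
By \eqref{eq-Z} they also increase on $[t_3,T]$, and $p_4(T)<p_3(T)=1$.
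By construction $g_3=g_4=0$. We check $g_1$ and $g_2$.
\begin{itemize}
\item On $[1,t_2]$ we have $\varphi\le p_1\le\psi$. Since $G_1$ decreases and $G_2$ increases in $z_1$, both slacks are nonnegative. Moreover $g_1=0$ while $p_1$ moves, and $p_2$ is constant.
\item On $[t_2,t_3]$ we have $g_2=0$, and $p_1$ is constant. Since $\chi\ge\theta$ and $\psi\ge1$,
\[
g_1=G_1(1,\chi,t)\ge G_1(1,\theta,t)\ge G_1(\psi,\theta,t)=0 .
\]
\item On $[t_3,T]$ both $p_1$ and $p_2$ are constant. The slack $g_2=G_2(1,1,t)$ is a quadratic in $t$ with leading coefficient $(\beta-1)a_3a_4/\beta^2>0$.
It vanishes at $t_3$, where its derivative is $-\partial_{z_2}G_2\cdot\chi'(t_3)>0$.
So $g_2\ge0$, and $g_1=g_2+(a_2-a_1)t\ge0$.
\end{itemize}

\medskip\noindent\emph{Step 4: a continuum of paths for $t\le1$.}
We have $\Gamma_i'(1)>0$ for $i=1,3,4$, while $\Gamma_2'(1)=0$ and $\Gamma_2''<0$.
So for some $\delta\in(0,\varepsilon)$, all coordinates of $\Gamma$ are positive and strictly increasing on $[1-\delta,1]$.
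Choose any $\tau\in[1-\delta,1]$ and let $p=\Gamma$ on $[\tau,1]$.
It remains to connect $0$ to $\Gamma(\tau)$.
Call $\Gamma_3(\tau),\Gamma_4(\tau)\in(0,2\varepsilon]$ the \emph{targets} of players 3 and 4.

To \emph{run} a set $A$ of players is to hold the other coordinates fixed and solve the differential equations $\sum_{j\in A\setminus\{i\}}H_{ij}(p)\,p_j'=a_i$ for $i\in A$.
This keeps the slacks of the players in $A$ constant.
At the base point and $p=0$, every $H_{ij}$ equals $2$, so these linear systems for $p'$ are nonsingular when $|A|\ge2$.
Running all four players gives $p'=(\frac23,\frac23,\frac16,\frac16)$.
Running $\{1,2,3\}$ gives $p'=(\frac34,\frac34,\frac14,0)$ and $g_4'=\frac12$. The case $\{1,2,4\}$ is symmetric.
These positive rates stay bounded away from zero for nearby parameters and states.

Starting from $p(0)=0$, run all four players until player 3 or 4 reaches her target.
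Then freeze that player and run the other three until the second target is reached.
This ends at a time $t_1=O(\varepsilon)$, with $g_1=g_2=0$ and $g_3,g_4\ge0$ throughout.

On $[t_1,\tau]$, hold $p_3,p_4$ at their targets and keep $g_1=g_2=0$.
These two equations are linear in $p_2$ and $p_1$, with the constant coefficient $H_{12}$, which is close to $2$.
So $p_1,p_2$ are affine in $t$, with slopes close to $1$.
The state $\Gamma(\tau)$ solves the same equations at time $\tau$, so the path arrives at $\Gamma(\tau)$.
On this interval, $g_3$ and $g_4$ are quadratics in $t$ with leading coefficients close to $d_1-d_0=-1$.
They are nonnegative at $t_1$ and zero at $\tau$, so by concavity they are nonnegative in between.

Fix a sufficiently small $\varepsilon>0$.
For every $\tau\in[1-\delta,1]$, the resulting path satisfies Lemma~\ref{lem-verify} with the same prizes, costs and $T$.
The equilibria are distinct, because $p_3(\frac12)=\Gamma_3(\tau)$ is strictly increasing in $\tau$.
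\end{proof}

\end{document}
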